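\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact phase structure of Ising spins on Euclidean backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Ising-like models on Euclidean black hole, (anti) de Sitter and wormhole backgrounds have been read as showing second-order phase transitions, and curvature has been conjectured to be their essential cause. We solve these models in the thermodynamic limit, obtaining the free energy, the alignment and the long-distance correlations. On each of these backgrounds the free energy has a continuous second derivative. Schwarzschild, extremal Reissner--Nordstr\"om and the wormhole have exactly two singularities, of types $\eta^{5/2}$ and $\eta^{3}\ln|\eta|$, where $\eta$ is the distance from the critical parameter. Anti de Sitter has one, and de Sitter has none. Both types also occur in flat space. Curvature is therefore neither necessary nor sufficient for a transition. We prove an area criterion in its place: the spins at a given radius are ordered for every choice of radial coordinate if and only if the transverse area exceeds $\frac12\ln(1+\sqrt2)$ Planck areas. We also prove that the susceptibility of an $N\times N$ lattice diverges at least as fast as $N^{3/8}$ over whole intervals of the metric parameter, so its divergence does not locate a transition.
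\end{abstract}
\maketitle

\section{Introduction}

Regularity of a Euclidean black hole fixes the period of imaginary time, and hence a temperature \cite{GH}. A parameter of the metric can then act as a thermodynamic variable, as it does in the Hawking--Page transition \cite{HP}. It is natural to ask whether such a parameter can also drive a transition in matter placed on the geometry.

Saeed and Husain \cite{SH} approached this question by discretizing a scalar field on a Euclidean black hole and restricting it to spin values. Saeed, Batool, Muzammil and X \cite{SBMX} reformulated the model on a lattice of fixed size. They simulated it on the Schwarzschild, Rindler, extremal Reissner--Nordstr\"om (ERN), anti de Sitter (AdS) and de Sitter (dS) backgrounds. From $50\times50$ lattices they inferred a second-order transition in each curved case and none for Rindler. They conjectured that curvature is essential, and argued that the transitions are independent of coordinates. Zaman, Saeed and Qureshi \cite{ZSQ} recently drew similar conclusions for a wormhole from $80\times80$ lattices. We know of no solution of these models.

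Their couplings vary slowly in one direction, which places them among inhomogeneous critical systems \cite{IPT}. Layering is known to be able to weaken Onsager's singularity \cite{MW68,AF}. Fronts between ordered and disordered regions are familiar from gradient percolation \cite{SRG,Nolin} and from simulations of the Ising model in a thermal gradient \cite{MA}. The closest analytic work is that of Platini, Karevski and Turban \cite{PKT}. They assumed that a system in a gradient behaves locally like a homogeneous one, and tested this by solving the quantum Ising chain in a scaling limit. In our notation their front has width $N^{1/2}$. We take the idea of locality, and this length scale, from that literature.

Our first aim is to solve the models of \cite{SBMX,ZSQ} as $N\to\infty$. This requires proving locality and controlling the horizon, where one coupling diverges and the other vanishes. It also requires the relative orientation of separate ordered regions, which locality does not determine. Our second aim is to decide the curvature conjecture.

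We find that a second-order transition, meaning a jump or divergence in the second derivative of the free energy, occurs only when all radii become critical at once. None of the curved backgrounds does this. They have weaker singularities, which we locate and classify completely. The dS model has no singularity at any curvature, while flat backgrounds reproduce both the Schwarzschild and the AdS behavior. This disproves the conjecture. The invariant that governs order is the transverse area, and the critical parameters depend on the radial coordinate used to build the lattice.

Section II lists the geometries and section III defines the spin models. Section IV contains the solution and applies it to each background. Section V discusses its meaning and limits.

\section{Euclidean backgrounds}

We use Planck units. Every metric we consider has the form
\begin{equation}
ds^2=u(x)\,d\tau^2+v(x)\,dx^2+w(x)\,ds^2_{(2)},\qquad 0\le\tau<\beta,\quad 0<x\le1 .
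\end{equation}
The transverse metric $ds_{(2)}^2$ has area $\sigma$, which is $4\pi$ for a sphere. Each family has one parameter, denoted $\zeta$. The periods, radial coordinates and cutoffs are those of \cite{SBMX,ZSQ}, with the radial range rescaled to unit length.

\subsection{Schwarzschild and extremal Reissner--Nordstr\"om}
Here $ds^2=F\,d\tau^2+F^{-1}dr^2+r^2d\Omega^2$ and $\zeta=M$. For Schwarzschild, $F=1-2M/r$, $\beta=8\pi M$ and $x=\sqrt{5F}/2$. For ERN, $F=(1-M/r)^2$, $\beta=1$ and $x=5\sqrt F/4$.

\subsection{Rindler}
For acceleration $\alpha$, the metric is $\alpha^2\rho^2d\tau^2+d\rho^2$ plus a flat transverse part, with $\beta=2\pi/\alpha$ and $x=\alpha\rho/5$. Reference \cite{SBMX} sets $\sigma=1$. We leave it free and take $\zeta=\sigma$.

\subsection{Anti de Sitter and de Sitter}
These have the same form as the black holes, with $\zeta=l=\sqrt{3/|\Lambda|}$. For AdS, $F=1+r^2/l^2$, $\beta=1$ and $x=r/(5l)$. For dS, $F=1-r^2/l^2$, $\beta=2\pi l$ and $x=1-r/l$.

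\subsection{Wormhole}
The metric is $d\tau^2+dr^2+(R^2+r^2)d\Omega^2$, with $\zeta=R$, $\beta=1$ and $x=(r+5R)/(10R)$.

\subsection{Flat backgrounds for comparison}
The flat ball has metric $d\tau^2+dr^2+r^2d\Omega^2$, with $\beta=L$ and $x=r/L$. The flat four-torus has all sides equal to $L$. In both cases $\zeta=L$. In dimensionless coordinates, varying $L$ multiplies a fixed metric by $L^2$. Varying $M$ does the same to the Schwarzschild metric.

\section{Ising-like models on Euclidean backgrounds}

Place spins $\Phi_{i,n}=\pm1$ at $\tau=i\beta/N$ and $x=n/N$, for $1\le i,n\le N$. We call the sites with a given $n$ a \emph{ring}, and the rings with $x$ in an interval a \emph{band}. The action of \cite{SBMX,ZSQ}, including its constant terms, is
\begin{equation}
I_E=\sum_{i,n}\Big[a_n\,(1-\Phi_{i,n}\Phi_{i+1,n})+b_n\,(1-\Phi_{i,n}\Phi_{i,n+1})\Big].
\label{action}
\end{equation}
Here $a_n=a(n/N)$ and $b_n=b(n/N)$, with
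\begin{equation}
a=\frac{S}{\lambda},\qquad b=S\lambda,\qquad S=\sigma w,\qquad \lambda=\beta\sqrt{u/v}.
\label{couplings}
\end{equation}
Thus $S$ is the transverse area, and $\lambda$ is the ratio of the proper sides of a lattice cell. Table \ref{tab1} gives the couplings. The lattice is periodic in time. Radially it may be open or, as in the simulations, periodic.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & $a$ & $b$ & ends $x=0,\ 1$\\ \hline
Schwarzschild & $8M^2x^{-1}(1-4x^2/5)^{-4}$ & $32\pi^2M^2x$ & horizon, regular\\
Rindler & $\sigma/(2\pi x)$ & $2\pi\sigma x$ & horizon, regular\\
ERN & $5\pi M^3x^{-2}(1-4x/5)^{-4}$ & $16\pi Mx^2/5$ & horizon, regular\\
AdS, $y=5x$ & $20\pi l^3y^2/(1+y^2)$ & $4\pi l\,y^2(1+y^2)/5$ & center, regular\\
dS, $F=x(2-x)$ & $2l^2(1-F)/F$ & $8\pi^2l^2F(1-F)$ & horizon, center\\
Wormhole, $y=10x-5$ & $40\pi R^3(1+y^2)$ & $2\pi R(1+y^2)/5$ & regular, regular\\
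Flat ball & $4\pi L^2x^2$ & $4\pi L^2x^2$ & center, regular\\
Flat torus & $L^2$ & $L^2$ & regular, regular\\ \hline
\end{tabular}
\caption{Temporal and radial couplings.}
\label{tab1}
\end{table}

With $Z=\sum_\Phi e^{-I_E}$, the observables are the reduced free energy, the alignment and the susceptibility per spin:
\begin{equation}
f=\lim_{N\to\infty}\frac{\ln Z}{N^2},\qquad A=\Big|\sum_{i,n}\Phi_{i,n}\Big|,\qquad \bar\chi=\frac{\beta}{N^2}\big(\langle A^2\rangle-\langle A\rangle^2\big).
\end{equation}
We measure the local distance from criticality by
\begin{equation}
t(x,\zeta)=\ln\big(\sinh2a\,\sinh2b\big).
\end{equation}
Subscripts $x$ and $\zeta$ denote derivatives, and $z_+=\max(z,0)$. The letters $c,C$ denote positive constants independent of $N$.

\subsection{The class of models}

Our results hold for any couplings that are positive and real analytic in $(x,\zeta)$ for $0<x<1$, satisfy $t_\zeta>0$, and have ends of the following kinds.
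\begin{itemize}
\item At a \emph{regular} end these conditions extend to the endpoint. If both ends are regular, the couplings agree at the two ends.
\item At a \emph{center}, $a$ and $b$ extend analytically and vanish, so $t\to-\infty$.
\item At a \emph{horizon}, allowed only at $x=0$, the functions $x^pa$ and $x^{-p}b$ extend analytically and are positive, with $p=1$ or $2$. Then $t\to+\infty$.
\end{itemize}
All entries of table \ref{tab1} qualify. Unless $t(\cdot,\zeta)$ vanishes identically, it has finitely many zeros. We call $\zeta$ \emph{generic} if all zeros are simple and lie in $0<x<1$.

\subsection{Known results used below}

\noindent(K1) For constant couplings, the free energy is \cite{Onsager}
\begin{equation}
\psi(a,b)=\ln2-a-b+\frac1{8\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\ln\big(\cosh2a\cosh2b-\sinh2a\cos\theta-\sinh2b\cos\phi\big)\,d\theta\,d\phi .
\label{onsager}
\end{equation}
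It is analytic where $t\ne0$, and near $a=b=0$.

\smallskip\noindent(K2) For constant couplings, spin correlations decay exponentially if $t<0$. The spontaneous magnetization is \cite{Yang,MWbook}
\begin{equation}
m=\big[(1-e^{-2t})_+\big]^{1/8}.
\label{yang}
\end{equation}

\noindent(K3) Any ferromagnet has a random-cluster representation \cite{Grimmett}. Bonds are open or closed, and the spins are obtained by giving the open clusters independent fair signs. Increasing events are positively correlated, and become more likely when couplings increase. Given the bonds outside a box, the law inside lies between the free and the wired law. Given all other bonds, a bond of strength $J$ is closed with probability at most $1-\tanh J\le e^{-J}$, and open with probability at most $2J$. On a tree the bonds are independently open with probability $\tanh J$.

In a planar box the closed bonds define a dual model of the same type, with $t$ replaced by $-t$. For constant couplings the free and wired infinite-volume laws coincide \cite{Raoufi}, and a site lies in an infinite cluster with probability $m$.

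\smallskip\noindent(K4) The Simon--Lieb inequality \cite{SL} states that, for a site $z$ inside a box $Q$ and a site $z'$ outside it,
$\langle\Phi_z\Phi_{z'}\rangle\le\sum_{y\in\partial Q}\langle\Phi_z\Phi_y\rangle_Q\langle\Phi_y\Phi_{z'}\rangle$.
Here $\langle\cdot\rangle_Q$ has free boundary conditions.

\smallskip\noindent(K5) Let constant couplings range over a compact subset of $(0,\infty)^2$, with $0\le t\le C/d$. A rectangle of size $d$ and fixed shape then has an open crossing with probability between $c$ and $1-c$, under any boundary condition. This is Theorem 1.3 of Park \cite{Park} for rectangular lattices, where the elliptic nome is comparable to $t$. The isotropic case is due to \cite{DGP}.

\section{Exact solution and results}

We first derive five results for the whole class, and then apply them to the individual backgrounds.

\subsection{Free energy}

\noindent\textbf{Result 1.} \emph{For either radial boundary condition,}
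\begin{equation}
f(\zeta)=\int_0^1\psi\big(a(x,\zeta),b(x,\zeta)\big)\,dx .
\label{free}
\end{equation}

To prove this, let $Z_\delta$ be the partition function of the band $\delta\le x\le1-\delta$ alone. Every term of \eqref{action} is nonnegative. Deleting the other bonds therefore bounds $Z$ above, and fixing the other spins to $+1$ bounds it below:
\begin{equation}
e^{-C_\delta N}Z_\delta\le Z\le 2^{2\delta N^2+2N}Z_\delta .
\end{equation}
Changing one coupling by $\Delta$ changes $\ln Z_\delta$ by at most $2|\Delta|$. Cut the band into squares of side $d$ and make the couplings constant in each. This changes $N^{-2}\ln Z_\delta$ by $O(1/d+d/N)$. Letting $N\to\infty$ and then $d\to\infty$ gives $\int_\delta^{1-\delta}\psi\,dx$. Since $0\le\psi\le\ln2$, we may let $\delta\to0$. $\square$

\subsection{Order of the transitions}

Put $\eta=\zeta-\zeta_0$ and $B=(4\pi\cosh2a\cosh2b)^{-1}$.

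\smallskip\noindent\textbf{Result 2.} \emph{The free energy has the following behavior at $\zeta_0$.}
\begin{enumerate}
\item[(i)] \emph{If $\zeta_0$ is generic, $f$ is analytic there.}
\item[(ii)] \emph{If $t(\cdot,\zeta_0)\equiv0$, then $f''$ diverges logarithmically. In every other case $f''$ is finite and continuous near $\zeta_0$.}
\item[(iii)] \emph{An interior double zero of $t$ contributes to $f''(\zeta)-f''(\zeta_0)$ the term}
\begin{equation}
-4\pi B\,t_\zeta^2\sqrt{\big(2t_\zeta\,\eta/t_{xx}\big)_+}+O(\eta).
\label{cusp}
\end{equation}
\item[(iv)] \emph{A simple zero at a regular end, with outward derivative $t_x$, contributes}
\begin{equation}
-2B\,(t_\zeta^3/t_x)\,\eta\ln|\eta|+O(\eta).
\label{edge}
\end{equation}
\end{enumerate}
The coefficients are evaluated at the zero. In $f$ itself, these are singularities of types $\eta^{5/2}$ and $\eta^3\ln|\eta|$.

\smallskip\emph{Form of the integrand.} We need Onsager's logarithm in the following precise form. Near any point of the critical curve,
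\begin{equation}
\psi=\psi_0-\tilde B\,t^2\ln|t|,
\label{normal}
\end{equation}
where $\psi_0$ and $\tilde B$ are analytic in $(a,b)$, and $\tilde B=B$ at $t=0$.

Define $b^*$ by $\sinh2b\sinh2b^*=1$, and set $\mu=\sinh(a-b^*)$ and $s^2=\sinh2a/\sinh2b$. Integrating \eqref{onsager} over $\phi$ leaves analytic terms plus $(4\pi)^{-1}\int_{-\pi}^{\pi}\gamma\,d\theta$, where
\begin{equation}
\sinh^2(\gamma/2)=\mu^2+k^2,\qquad k=s\sin(\theta/2).
\end{equation}
Only a small interval $|k|\le\delta$ can give a singularity. It contributes $\int_{-\delta}^{\delta}\sqrt{\mu^2+k^2}\,H\,dk$, where $H$ is analytic in $(k^2,\mu^2,s)$ and equals $1/(\pi s)$ at $k=\mu=0$.

Substitute $k=X-Y$, with $X=|\mu|e^{\nu}/2$ and $Y=|\mu|e^{-\nu}/2$. Since $\mu^2=4XY$, the integral becomes
\begin{equation}
\int_{-\nu_0}^{\nu_0}(X+Y)^2H\,d\nu=\sum_{i,j}g_{ij}(s)\int_{-\nu_0}^{\nu_0}X^iY^j\,d\nu,\qquad
\nu_0=\ln\frac{\delta+\sqrt{\delta^2+\mu^2}}{|\mu|}.
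\end{equation}
The series converges for small $\delta$ and $\mu$, with $g_{00}=0$ and $g_{11}=2/(\pi s)$. A term with $i\ne j$ has primitive $X^iY^j/(i-j)$. At the limits, $X$ and $Y$ take the values $(\sqrt{\delta^2+\mu^2}\pm\delta)/2$, so these terms sum to an analytic function. The terms with $i=j$ give $2\nu_0\sum_i g_{ii}(\mu^2/4)^i$. The singular part is therefore $-\mu^2\ln|\mu|$ times an analytic function equal to $1/(\pi s)$ at $\mu=0$.

Finally, $t/\mu$ is analytic and positive. On the critical curve $t/\mu=2\coth2a=2\cosh2b$ and $s=\sinh2a$. This proves \eqref{normal}.

\smallskip\emph{The horizon.} Centers, and compact intervals free of zeros, contribute analytically to \eqref{free} by (K1). Near a horizon, absorb the term $-a$ of \eqref{onsager} into the logarithm. Its argument becomes
\begin{equation}
W=\sinh^2b+\sin^2(\theta/2)+O(|e^{-2a}|).
\end{equation}
Take $x$ small and $\zeta$ in a small complex disc about $\zeta_0$. Then $|\arg b|<\pi/8$, $cx^p\le|b|\le Cx^p$ and $|e^{-2a}|\le e^{-c/x^p}$. Hence ${\rm Re}\,W\ge cx^{2p}$ and $|W|\le C$. So $\psi$ is holomorphic in $\zeta$ and bounded by the integrable function $C(1+|\ln x|)$. The horizon also contributes analytically.

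\smallskip\emph{The zeros.} Near a simple interior zero, use $t$ as the integration variable. The singular term becomes $\int_{-\delta}^{\delta}G(t,\zeta)\,t^2\ln|t|\,dt$ with $G$ analytic, and this is analytic in $\zeta$. That proves (i).

In general, $\partial_\zeta\psi$ is absolutely continuous in $\zeta$ by \eqref{normal}. Up to analytic terms, $f''$ is therefore a sum over small intervals about the zeros of
\begin{equation}
\int E\,\ln|t|\,dx,\qquad E=-\partial_\zeta^2(\tilde Bt^2),\qquad E\big|_{t=0}=-2Bt_\zeta^2 .
\label{second}
\end{equation}
If $t(\cdot,\zeta_0)\not\equiv0$, the Weierstrass preparation theorem writes $t$ locally as a nonvanishing analytic function times $\prod_j(x-x_j(\zeta))$. The complex roots $x_j$ vary continuously. Each integral $\int E\ln|x-x_j|\,dx$ is continuous, and hence so is $f''$. If instead $t(\cdot,\zeta_0)\equiv0$, both ends are regular and $t/\eta$ is analytic and positive on $[0,1]$. Then $f''=-2\ln|\eta|\int_0^1Bt_\zeta^2\,dx+O(1)$. That proves (ii).

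At a double zero the Weierstrass polynomial is $\xi^2+D$, where $\xi$ is $x$ shifted by an analytic function of $\zeta$, and $D=2t_\zeta\eta/t_{xx}+O(\eta^2)$. The integral $\int_{-\delta}^{\delta}E\ln\xi^2\,d\xi$ is analytic. In the remainder the odd part of $E$ drops out, and
\begin{equation}
\int_{-\delta}^{\delta}\ln\Big|1+\frac D{\xi^2}\Big|\,d\xi=2\pi\sqrt{D_+}+O(D),\qquad
\int_{-\delta}^{\delta}\xi^2\,\bigg|\ln\Big|1+\frac D{\xi^2}\Big|\bigg|\,d\xi=O(D).
\end{equation}
This gives \eqref{cusp}.

At an end, the zero lies a signed distance $\Delta=t_\zeta\eta/t_x+O(\eta^2)$ inside the interval. The nonanalytic part of \eqref{second} is $\int_0^\Delta E\ln|\xi|\,d\xi=E\Delta\ln|\eta|+O(\eta)$, which gives \eqref{edge}. $\square$

\subsection{Alignment and correlations}

Let $U_1,\dots,U_q$ be the maximal intervals on which $t>0$, in increasing order of $x$. Define $m(x)$ by \eqref{yang}, and put $m_j=\int_{U_j}m\,dx$.

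\smallskip\noindent\textbf{Result 3.} \emph{Let $\zeta$ be generic. There are fair random signs $\epsilon_j$ such that}
\begin{equation}
\frac{A}{N^2}\to\Big|\sum_j\epsilon_jm_j\Big|\ \text{ in law},\qquad
\langle\Phi_z\Phi_{z'}\rangle\to m(x)\,m(x')\,\langle\epsilon_i\epsilon_j\rangle .
\label{align}
\end{equation}
\emph{Here the radial positions of $z,z'$ tend to distinct interior points $x\in U_i$ and $x'\in U_j$. The correlation tends to zero if $t\le0$ at either point.}

\emph{The signs are independent, with one exception. If the lattice is radially periodic, $q\ge2$ and $t>0$ at both ends, then}
\begin{equation}
\omega\equiv\langle\epsilon_1\epsilon_q\rangle=
\begin{cases}1,& x=0\text{ regular},\\[2pt] \prod_{n\ge1}\tanh\big(n\,b_x(0)\big),& x=0\text{ a horizon}.\end{cases}
\label{omega}
\end{equation}

The proof uses the random-cluster representation. Write $Q_d(z)$ for the box of radius $d$ about $z$.

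\smallskip\emph{Exponential decay.} Consider a compact interval in $(0,1)$ on which $t<0$. At each point, (K2) supplies a box with $\sum_{y\in\partial Q}\langle\Phi_z\Phi_y\rangle_Q<1/4$ for the constant couplings of that point. By continuity and compactness, finitely many box sizes give a sum below $1/2$ at every site of a slightly larger band, once $N$ is large. Iterate (K4) inside $Q_d(z)$, with its wired boundary treated as one site. For $d\le cN$ this gives
\begin{equation}
P\big(z\text{ is joined to }\partial Q_d(z)\big)\le Ce^{-cd},
\label{decay}
\end{equation}
whatever the bonds outside the box. By duality, the same bound holds for dual paths over compact intervals with $t>0$.

\smallskip\emph{Giant clusters.} Put $d_N=\lceil\ln^2N\rceil$ and take a compact interval inside $U_j$. By \eqref{decay}, with probability $1-O(N^{-10})$ no dual path of diameter $d_N$ meets a slightly larger band. Every $2d_N\times6d_N$ rectangle there, of either orientation, then has a lengthwise open crossing. These crossings join into one cluster, the $j$th \emph{giant}. It has at least $cN^2/d_N$ sites, and it contains every open path in the band of diameter at least $Cd_N$. Also by \eqref{decay}, with probability tending to one no open path crosses a band where $t<0$.

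\smallskip\emph{Their densities.} For fixed $d$, let $X_z$ indicate that $z$ is joined to $\partial Q_d(z)$. Given the bonds outside a larger box $Q_{d'}(z)$, the mean of $X_z$ lies between its free and wired values. As $N\to\infty$ and then $d'\to\infty$, both values tend to the homogeneous probability $\theta_d(x)$, by (K3). Distant $X_z$ are thus asymptotically independent, and $N^{-2}\sum X_z$ over a band converges in mean square to $\int\theta_d\,dx$. Moreover $\theta_d\downarrow m$ as $d\to\infty$.

Where $t>0$, a site with $X_z=1$ outside the giant is surrounded by a dual circuit of diameter between $d$ and $Cd_N$, apart from the exceptional event above. By \eqref{decay} this has probability at most $Ce^{-cd}$. Where $t<0$, the event $X_z=1$ itself obeys that bound. Sites with $X_z=0$ lie in clusters of size $O(d^2)$, so their spins have a sum of variance $O(d^2N^2)$. The omitted neighborhoods of the zeros and ends hold an arbitrarily small fraction of the sites.

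It follows that $N^{-2}\sum\Phi-\sum_j\epsilon_jm_j\to0$ in probability, where $\epsilon_j$ is the sign of the $j$th giant. Different giants can be joined only through the periodic radial boundary, and only when $t>0$ at both ends.

\smallskip\emph{The periodic boundary.} If both ends are regular, the couplings are continuous across this boundary. The construction of a giant applies across it, so $\omega=1$. At a horizon with $p=2$ we have $Nb_1\to0$. Rings 1 and 2 then share no open bond with probability tending to one, so $\omega=0$, in agreement with \eqref{omega}.

Now let $p=1$, so that $a_n\ge cN/n$ and $b_n\ge cn/N$ for $n\le\delta N$. Fix $n_0$. With probability tending to one, all temporal bonds in rings $1,\dots,n_0$ are open. Ring 1 then acts as a wired boundary for the band next to $x=1$. This is equivalent to continuing that band beyond $x=1$ and forcing the added bonds open, which only suppresses dual paths. So \eqref{decay} holds up to the boundary, and ring 1 joins giant $q$ with probability tending to one.

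Ring $n_0$ is joined to ring $\lfloor\delta N\rfloor$, and hence to giant 1, unless a self-avoiding dual loop winds around the time circle between them. A given loop has probability at most $e^{-\sum J}$, where the sum runs over the bonds it crosses. Straight loops contribute at most $\sum_{n\ge n_0}e^{-cn}$. Any other loop, with innermost part between rings $n$ and $n+1$, makes at least $N$ temporal steps and crosses ring $n+1$. Hence
\begin{equation}
\sum J\ge cn+\frac{cN}{n+1}\ge c\sqrt N,\qquad e^{-\sum J}\le e^{-c\sqrt N/2}\,e^{-\sum J/2}.
\end{equation}
Split such a loop into pieces, each a radial step followed by a possibly empty temporal run. The pieces that begin by crossing ring $n'$ have total weight $e^{-\sum J/2}$ at most $C(N/n')e^{-cN/(2n')}$. This is below $1/4$ if $\delta$ is small, and there are two choices of radial step. Summing over the starting point and the number of pieces bounds the contribution of these loops by $CN^2e^{-c\sqrt N/2}$.

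All the events just described hold with probability at least $1-Ce^{-cn_0}-o(1)$. None involves the radial bonds between rings $1,\dots,n_0$. Given the other bonds, those rings form a chain, which is the only route between the two giants. Its $n$th link consists of $N$ parallel bonds, equivalent to one bond of strength $Nb_n\to n\,b_x(0)$. By (K3) the chain is connected with probability $\prod_{n<n_0}\tanh(Nb_n)$. Letting $N\to\infty$ and then $n_0\to\infty$ gives \eqref{omega}.

Finally, $\langle\Phi_z\Phi_{z'}\rangle$ is the probability that $z$ and $z'$ are joined. Up to the errors above, this means that $X_z=X_{z'}=1$ and that their giants coincide. The latter event is either certain, impossible, or decided by the chain. It is thus asymptotically independent of $X_z$ and $X_{z'}$, which completes \eqref{align}. $\square$

\smallskip
The $m_j$ are analytic at generic $\zeta$. Near a zero, $m$ is $t^{1/8}$ times an analytic function, and we can again integrate over $t$. Near a horizon, $e^{-2t}$ is uniformly small on a complex disc in $\zeta$.

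\subsection{Susceptibility}

\noindent\textbf{Result 4.} \emph{If $t(\cdot,\zeta)$ has a simple interior zero, then $\bar\chi\ge cN^{3/8}$ for all large $N$.}

\smallskip
Put $d=\lfloor\sqrt N\rfloor$. Choose $cN/d$ disjoint boxes $Q_{5d}$, centered on the ring at distance $C_1d$ from the zero, on the side where $t>0$. Across a box the couplings vary by $O(1/d)$, while $t$ at its center is asymptotic to $C_1|t_x|/d$. For a large fixed $C_1$, the couplings in the box therefore lie between two constant pairs whose values of $t$ satisfy
\begin{equation}
1/d\le t_-\le t_+\le C/d .
\end{equation}
By (K3) and (K5), with probability at least $c$ there is both a dual circuit in $Q_{4d}\setminus Q_{3d}$ and an open circuit in $Q_{2d}\setminus Q_d$.

Condition on the outermost such open circuit and on everything outside it. The law inside is wired, so each site of $Q_d$ joins the circuit with probability at least $m(t_-)\ge cd^{-1/8}$. The cluster of the circuit is confined to the box, and its conditional mean size is at least $cd^{15/8}$.

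Let $V$ be the sum of the squared sizes of all clusters confined to one of the boxes. Jensen's inequality gives
\begin{equation}
\langle V\rangle\ge c\,(N/d)\,d^{15/4}\ge cN^{19/8}.
\end{equation}
These clusters occupy $O(N^{3/2})$ sites. Let $\Sigma$ be the sum of all other spins. If a giant exists, then $|\Sigma|\ge cN^2/d_N\gg N^{3/2}$ for at least one of its two signs. In that case $A$ is an affine function of the signs of the confined clusters. Its variance, given the bonds and all other signs, is then exactly $V$. A giant fails to exist with probability $O(N^{-10})$, and $V\le N^4$. Hence $\langle A^2\rangle-\langle A\rangle^2\ge\frac12\langle V\rangle-o(1)$, and dividing by $N^2$ gives the result. $\square$

\subsection{The area criterion}

In view of Result 3, call a radius \emph{ordered} if $t>0$ there and \emph{disordered} if $t<0$. Put $S_c=\frac12\ln(1+\sqrt2)\approx0.4407$, so that $\sinh2S_c=1$.

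\smallskip\noindent\textbf{Result 5.} \emph{An interior radius is ordered for every choice of radial coordinate if and only if $S>S_c$. If $S<S_c$, it is ordered for some choices and disordered for others. If $\inf_xS>S_c$, the free energy is analytic.}

\smallskip
Let $h(s)=\ln\sinh(2e^s)$. Its derivative is $z\coth z$ with $z=2e^s$, so $h'>1$ and $h''>0$. By \eqref{couplings},
\begin{equation}
t=h(\ln S-\ln\lambda)+h(\ln S+\ln\lambda)\ \ge\ 2\ln\sinh2S .
\label{area}
\end{equation}
Equality holds at $\lambda=1$, and $t$ increases without bound with $|\ln\lambda|$. Building the lattice in a new coordinate $\tilde x(x)$ leaves $S$ unchanged and multiplies $\lambda$ by $d\tilde x/dx$. At a given interior point this factor can be any positive number. So $t$ takes exactly the values in $[2\ln\sinh2S,\infty)$, which proves the first two claims. The third follows from Result 2(i). $\square$

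\subsection{Phase structure of the individual backgrounds}

Two thresholds appear. They are the solutions of
\begin{equation}
t(1,\zeta_1)=0,\qquad \min_x t(x,\zeta_2)=0,
\label{thresholds}
\end{equation}
and they are unique when they exist, because $t_\zeta>0$.

\smallskip\emph{Schwarzschild, ERN and Rindler.} As functions of $\ln x$, $\ln a$ is convex and $\ln b$ is linear with nonzero slope. So $t=h(\ln a)+h(\ln b)$ has a strictly positive second derivative in $\ln x$. It tends to $+\infty$ at the horizon. It is also increasing at $x=1$: for the black holes both couplings increase there, and for Rindler the minimum is at $x=1/(2\pi)$. Thus $t$ has a unique minimum, which is interior and nondegenerate. Both thresholds exist, and $\zeta_1<\zeta_2$.

For $\zeta>\zeta_2$ every radius is ordered. At $\zeta_2$ a disordered shell appears, and at $\zeta_1$ it reaches the outer cutoff. By Result 2, $f$ has exactly two singularities: \eqref{cusp} at $\zeta_2$ and \eqref{edge} at $\zeta_1$. By Result 3,
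\begin{equation}
\lim_{N\to\infty}\frac{\langle A\rangle}{N^2}=
\begin{cases}
\int_0^1m\,dx,&\zeta<\zeta_1\ \text{ or }\ \zeta>\zeta_2,\\[2pt]
\max(m_1,m_2)+\omega\min(m_1,m_2),&\zeta_1<\zeta<\zeta_2 .
\end{cases}
\end{equation}
Here $\omega=0$ for ERN and for open boundaries. For periodic Schwarzschild and Rindler lattices, $\omega=\prod_{n\ge1}\tanh(2\pi nS_H)$, where $S_H$ is the horizon area.

The alignment is positive at every generic $\zeta$, however small, because a layer next to the horizon is always ordered. These models have no fully disordered phase. At $\zeta_2$ the alignment jumps by $(1-\omega)\min(m_1,m_2)$, as the inner and outer regions become free to point oppositely. For every $\zeta<\zeta_2$ the susceptibility diverges, by Result 4.

The Rindler model of \cite{SBMX} has $S=1>S_c$ at all accelerations, so it is always ordered. If the transverse cutoff scales with $1/\alpha$, as the radial one does, then $\sigma\propto\alpha^{-2}$. Varying $\alpha$ then produces both Schwarzschild singularities in flat space.

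The critical masses depend on the coordinate. For Schwarzschild, set $x=\tilde x^{\,j}$ with $j$ a positive integer. The model stays in our class, and its cell ratio becomes
\begin{equation}
\tilde\lambda=\frac{2\pi}{j}\,\tilde x\,\Big(1-\frac45\tilde x^{2j}\Big)^2\le\frac{2\pi}{j}.
\end{equation}
Since $S\ge16\pi M^2$, \eqref{area} shows that at any fixed $M$ every radius is ordered once $j$ is large. Both critical masses therefore tend to zero as $j\to\infty$, on the same region of the same geometry. In no coordinate can they exceed $\sqrt{S_c/16\pi}\approx0.0936$.

\smallskip\emph{AdS and the flat ball.} Both couplings increase with $x$, so $t_x>0$, and $t\to-\infty$ at the center. The only singularity is \eqref{edge}, at $\zeta_1$. Below it the limiting alignment vanishes. Just above it, integrating \eqref{yang} gives
\begin{equation}
\lim_{N\to\infty}\frac{\langle A\rangle}{N^2}\sim\frac{8\cdot2^{1/8}}{9\,t_x}\big[t_\zeta\,(\zeta-\zeta_1)\big]^{9/8}.
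\end{equation}
Order thus sets in continuously at the outer cutoff, with exponent $9/8$ in place of the homogeneous $1/8$.

\smallskip\emph{de Sitter.} We show that every $l>0$ is generic. Put $g_a=2a\coth2a$ and $g_b=2b\coth2b$. From table \ref{tab1},
\begin{equation}
(1-F)\,\frac{\partial t}{\partial\ln F}=(1-2F)\,g_b-g_a .
\label{ds}
\end{equation}
This is negative for $F\ge1/2$. Consider a zero of $t$ with $F<1/2$. There $S\le S_c$ by \eqref{area}, and $\lambda=2\pi F$, so $2b\le4\pi S_cF$. Since $(z\coth z)^2\le1+z^2$ and $(4\pi S_c)^2<32$, we have $g_b^2<1+32F^2$. Using $F(1-2F)\le1/8$,
\begin{equation}
(1-2F)^2g_b^2<(1-2F)^2+4F(1-2F)=1-4F^2<1<g_a^2 .
\end{equation}
So \eqref{ds} is negative at every zero. As $t$ runs from $+\infty$ to $-\infty$, it has exactly one zero, which is simple and interior.

The free energy and the limiting alignment are therefore analytic for all $0<\Lambda<\infty$, and the alignment is positive. A single front moves smoothly toward the horizon as $\Lambda$ grows. The susceptibility diverges at every $\Lambda$.

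\smallskip\emph{Wormhole.} Here $t$ has a positive derivative with respect to $y^2$, so it has a nondegenerate minimum at the throat. Order appears at both cutoffs at $R_1$, with exponent $9/8$ and two equal contributions \eqref{edge}. The ordered regions meet at the throat at $R_2$, with the singularity \eqref{cusp}. There are no other singularities.

For the mirror-image spins studied in \cite{ZSQ}, Result 3 gives the correlation $[(1-e^{-2t})_+]^{1/4}$ on the periodic lattice at generic $R$. With open boundaries the same formula holds for $R>R_2$, but the correlation vanishes for $R<R_2$. Below $R_2$, the limiting correlation between the two sides is therefore carried entirely by the periodic identification of the cutoffs.

\smallskip\emph{Flat torus.} The couplings are constant, and Onsager's transition occurs at $L^2=S_c$. This is the only second-order transition among the backgrounds of table \ref{tab1}.

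\smallskip
Table \ref{tab2} compares the thresholds with the published estimates. The limiting free energy is analytic at each of those estimates.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & $\zeta_1$ (type $\eta^3\ln|\eta|$) & $\zeta_2$ (type $\eta^{5/2}$) & estimate in \cite{SBMX,ZSQ}\\ \hline
Schwarzschild, $M$ & 0.016 & 0.092 & 0.083\\
ERN, $M$ & 0.037 & 0.128 & 0.12\\
Rindler, $\sigma$ & 0.255 & $S_c$ & not varied\\
AdS, $l$ & $3.85\times10^{-3}$ & none & $4.9\times10^{-4}$\\
dS, $l$ & none & none & 0.22\\
Wormhole, $R$ & 0.033 & 0.181 & 0.038\\
Flat ball, $L$ & $\sqrt{S_c/4\pi}$ & none & not studied\\ \hline
\end{tabular}
\caption{Singular points of the free energy. Decimals in the middle columns are approximate roots of \eqref{thresholds}, and no proof depends on them. Published values of $\Lambda$ have been converted to $l$.}
\label{tab2}
\end{table}

\section{Reflections}

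The solution decides the conjecture of \cite{SBMX} in the negative. Curvature is not sufficient for a transition, since dS has none. It is not necessary, since every type of singularity found here also occurs on a flat background. Equation \eqref{couplings} shows why. Multiplying $u$ and $v$ by a common function of $x$ generally changes the curvature, but it leaves every coupling unchanged.

The trend seen in the simulations has a simple origin. Each curved family has one length scale $\zeta$. At fixed $x$ the Kretschmann scalar scales as $\zeta^{-4}$ and the area as $\zeta^2$, so raising the curvature always shrinks the area. Result 5 also explains why the critical lengths are sub-Planckian: disorder needs a transverse surface smaller than $S_c$. This scale comes from the normalization of the spins. With $\Phi=\pm\phi_0$ it becomes $S_c/\phi_0^2$.

A large susceptibility is not a reliable sign of a transition in these models. By Result 4 it diverges whenever the lattice contains a front, including where the free energy is analytic. The proof exhibits fluctuating clusters of diameter $N^{1/2}$ along the front. This matches the scale found in \cite{PKT}, and is consistent with the observation in \cite{SBMX} that correlated patches do not span the lattice.

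Our results concern equilibrium as $N\to\infty$ at fixed geometry. They do not give the position of a susceptibility peak at $N=50$ or $80$. We expect $3/8$ to be the exact exponent when there is a single ordered region, but we have proved only the lower bound. The matching upper bound, and the finite-size scaling at $\zeta_2$ where two fronts merge, remain open.

\begin{thebibliography}{99}
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D \textbf{15}, 2752 (1977).
\bibitem{HP} S. W. Hawking and D. N. Page, Commun. Math. Phys. \textbf{87}, 577 (1983).
\bibitem{SH} M. Saeed and V. Husain, Class. Quantum Grav. \textbf{41}, 015002; arXiv:2306.08547.
\bibitem{SBMX} M. Saeed, D. Batool, M. Muzammil and N. X, Phys. Rev. D \textbf{112}, 025013 (2025); arXiv:2501.17297.
\bibitem{ZSQ} S. Zaman, M. Saeed and B. Qureshi, \emph{Ising spins on a Euclidean wormhole}, arXiv:2612.39886.
\bibitem{IPT} F. Igl\'oi, I. Peschel and L. Turban, Adv. Phys. \textbf{42}, 683 (1993).
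\bibitem{MW68} B. M. McCoy and T. T. Wu, Phys. Rev. \textbf{176}, 631 (1968).
\bibitem{AF} H. Au-Yang and M. E. Fisher, \emph{Criticality in alternating layered Ising models. I}, arXiv:1304.2108.
\bibitem{SRG} B. Sapoval, M. Rosso and J. F. Gouyet, J. Physique Lett. \textbf{46}, L149 (1985).
\bibitem{Nolin} P. Nolin, \emph{Critical exponents of planar gradient percolation}, arXiv:math/0610682.
\bibitem{MA} J. Muglia and E. V. Albano, \emph{Dynamical and stationary critical behavior of the Ising ferromagnet in a thermal gradient}, arXiv:1208.0965.
\bibitem{PKT} T. Platini, D. Karevski and L. Turban, \emph{Gradient critical phenomena in the Ising quantum chain}, arXiv:cond-mat/0611213.
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952); C. H. Chang, Phys. Rev. \textbf{88}, 1422 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. \textbf{30}, 45 (1973).
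\bibitem{MWbook} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising Model} (Harvard University Press, 1973).
\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, 2006).
\bibitem{Raoufi} A. Raoufi, Ann. Probab. \textbf{48}, 760 (2020).
\bibitem{SL} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980); E. H. Lieb, Commun. Math. Phys. \textbf{77}, 127 (1980).
\bibitem{Park} S. C. Park, \emph{Convergence of fermionic observables in the massive planar FK-Ising model}, Commun. Math. Phys. \textbf{396}, 1071 (2022); arXiv:2103.04649.
\bibitem{DGP} H. Duminil-Copin, C. Garban and G. Pete, \emph{The near-critical planar FK-Ising model}, arXiv:1111.0144.
\end{thebibliography}

\end{document}
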